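\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Restriction beyond the decoupling exponent]{Restriction estimates for $k$-paraboloids beyond the decoupling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

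\begin{abstract}
The restriction conjecture for the discrete surfaces
\[
\{(n_1^k+\dots+n_d^k,n_1,\dots,n_d) : 0\leq n_1,\dots,n_d\leq N\}
\]
predicts an $\ell^2\to L^p$ extension estimate with loss $N^\eps$ for $p\leq 2+2k/d$. Decoupling gives the range $p\leq 2+4/d$, which is all that convexity can give. For every $k\geq3$ we prove the estimate for $p\leq 2+5/(d+5)$. This passes the decoupling exponent when $d\geq21$, and for $k=3$ it covers asymptotically half of the remaining range. The proof uses no minor arc bound. It rests on an uncertainty principle beyond the square-root barrier for moduli with five prime factors.
\end{abstract}

\maketitle

\section{Introduction}

We study the extension operator of the discrete $k$-paraboloid. Fix $d\geq1$ and $k\geq2$, write $P(\bfn)=n_1^k+\dots+n_d^k$, and for a sequence $a$ supported on $[-N,N]^d$ let
\[
F_a(t,\bfx)=\sum_{\bfn\in\Z^d}a(\bfn)\,e\big(tP(\bfn)+\bfx\cdot\bfn\big)\qquad(t\in\T,\ \bfx\in\T^d).
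\]
The restriction conjecture stated by Henriot and Hughes~\cite{HH} places the critical exponent at $2+2k/d$. It predicts that
\begin{equation}\label{eq:conj}
\|F_a\|_p\lesssim_\eps N^\eps\|a\|_2
\end{equation}
for $2\leq p\leq 2+2k/d$, and that $\|F_a\|_p^p\lesssim N^{dp/2-d-k}\|a\|_2^p$ for larger $p$. When $k$ is odd and $d\geq2$, the surface contains the line $\bfn=(n,-n,0,\dots,0)$, which rules out~\eqref{eq:conj} for every $p>2$. We therefore work on $[0,N]^d$. For even $k$ nothing is lost, since one can split into orthants and reflect.

For $k=2$ the problem goes back to Bourgain~\cite{B93}, and~\eqref{eq:conj} was proved in the full range by Bourgain and Demeter~\cite{BD}. The exact dependence on $N$ has since been determined~\cite{DFGGL,WY,Wei}. For $k\geq3$, Henriot and Hughes obtained the supercritical estimate for $p>2+2k/(d\tau)$, where $1/\tau=\min(2^{k-1},k(k-1))$ comes from minor arc bounds for Weyl sums. They observed that even optimal bounds of this kind would not give an efficient range. For $d=1$ there are better results based on counting solutions, by Hughes and Wooley~\cite{HW} and by Lai and Wu~\cite{LW}.

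In high dimensions the conjectured range of~\eqref{eq:conj} contains no even integer other than $2$, so there is no equation to count. Decoupling gives~\eqref{eq:conj} for $p\leq 2+4/d$ (see~\cite{BD,GLZZ} and Appendix~\ref{app:dec}). It uses only convexity, and the ordinary paraboloid shows that no such argument can go further. As far as we know, \eqref{eq:conj} has not been established for any $p>2+4/d$ when $d\geq3$, however large the degree. Our main result does this, and enlarges the range by a constant factor as $d\to\infty$.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $k\geq3$ and
\[
2\leq p\leq 2+\frac{5}{d+5}.
\]
Then~\eqref{eq:conj} holds for every sequence $a$ supported on $[0,N]^d$. If $k$ is even, it holds for every sequence supported on $[-N,N]^d$.
\end{theorem}

The exponent exceeds $2+4/d$ as soon as $d\geq21$. For the cubic surface the conjectured exponent is $2+6/d$, so the theorem closes asymptotically half of the gap.

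The same estimate follows for the level sets of $P$. Here the decoupling exponent is $2+4/(d-1)$, which we pass when $d\geq26$.

\begin{corollary}\label{cor:sphere}
Let $k\geq3$, $m\geq1$ and $2\leq p\leq 2+5/(d+5)$. If $a$ is supported on $\{\bfn\in\Z_{\geq0}^d: P(\bfn)=m\}$, then
\[
\Big\|\sum_{\bfn}a(\bfn)e(\bfx\cdot\bfn)\Big\|_{L^p(\T^d)}\lesssim_\eps m^\eps\|a\|_2 .
\]
\end{corollary}

In every dimension we also obtain mixed-norm Strichartz estimates that are false for the Schr\"odinger equation.

\begin{corollary}\label{cor:mixed}
Let $k\geq3$, let $d,s\geq1$ be integers, and let $r=2+5/(sd+5)$. For $a$ supported on $[0,N]^d$,
\[
\|F_a\|_{L^{sr}_tL^r_{\bfx}}\lesssim_\eps N^\eps\|a\|_2 .
\]
When $sd\geq21$, the corresponding estimate for $k=2$ fails.
\end{corollary}

We now describe the method. Suppose that $\|a\|_2=1$, and that $|F_a|\approx M^{d/2}$ on a set $U$ carrying $L^2$ mass $\mu$. The conjecture says that $\mu$ is at most about $M^{-k}$, and decoupling gives $M^{-2}$. The Tomas--Stein argument modulo an integer $Q$ gives $\mu\lesssim1/Q$, provided that the propagators at the nonzero times $b/Q$ move functions on $U$ away from $U$. When $U$ is evenly spread among the cosets of the $Q$-torsion, Weil's bound shows this for $Q$ up to about $M^2$. This is the usual square-root barrier for uncertainty principles on arbitrary sets; compare~\cite{BDFKK}.

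We take $Q\approx M^{5/2}$ to be a product of five primes of equal size, and give them different roles. Two are removed by enlarging the target set. One is handled by unitarity alone, through a Hilbert--Schmidt norm. For the other two we use cancellation in fourfold correlations of complete Weyl sums. This follows from Katz's work on their monodromy~\cite{K87}, and it is the step that fails for $k=2$.

Two ideas are borrowed. Replacing the surface by congruences to many prime moduli, and averaging the projections before squaring, is the method of Wei~\cite{Wei} for the ordinary paraboloid, which was motivated by work of Lewko~\cite{Lewko}. We adapt it in Section~\ref{sec:cosets} to spread $U$ among cosets. The passage from a bilinear form on arbitrary sets to complete sums of products is in the tradition of Karatsuba's work on double character sums~\cite{Kar}.

We do not prove the full conjecture. Our exponent does not grow with $k$, and for $d\leq20$ Theorem~\ref{thm:main} is contained in the decoupling range.

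\section{Notation}

We write $e(x)=e^{2\pi ix}$ and $[r]=\{1,\dots,r\}$. Tori carry their probability measure. On finite groups, norms and inner products use the counting measure. We write $|E|$ for measure or cardinality, and $\E$ for an average. A point of $\T^{d+1}$ is $z=(t,\bfx)$, its dual frequency is $(m,\bfn)$, and we identify $\T^d$ with $\{0\}\times\T^d$. For a finite subgroup $G\subset\T^{d+1}$ we set $A_Gf(z)=\E_{g\in G}f(z+g)$.

Implied constants may depend on $d$, $k$ and two small fixed parameters $\gamma,\eps$, and $N$ is large in terms of all of these. We write $\alpha\lessapprox\beta$ when $\alpha\lesssim N^{C\eps}\beta$ with $C$ depending only on $d$ and $k$.

\section{Analytic preliminaries}

Let $\Pi$ and $\Pi_q$ be the orthogonal projections of $L^2(\T^{d+1})$ onto the frequencies with $m=P(\bfn)$ and with $m\equiv P(\bfn)\bmod q$ respectively. Let $T_s$ be the Fourier multiplier $e(sP(\bfn))$ on $L^2(\T^d)$. Testing on characters gives
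\begin{equation}\label{eq:proj}
\Pi_qf(t,\cdot)=\frac1q\sum_{b\bmod q}T_{b/q}\big[f(t-b/q,\cdot)\big].
\end{equation}

Convexity enters only through the following consequence of~\cite{BD}, which is derived in Appendix~\ref{app:dec}.

\begin{proposition}\label{prop:dec}
The estimate~\eqref{eq:conj} holds for $p=2+4/d$ and $a$ supported on $[0,N]^d$.
\end{proposition}

\begin{lemma}\label{lem:small}
Let $g$ be a trigonometric polynomial whose frequencies satisfy $\bfn\in[0,3N]^d$. For every measurable $E\subset\T^{d+1}$,
\[
\|\Pi g\|_2\lesssim N^\eps|E|^{\frac1{d+2}}\|g\|_2+\|g\|_{L^2(E^c)} .
\]
\end{lemma}

\begin{proof}
Split $\|\Pi g\|_2^2=\langle g,\Pi g\rangle$ over $E$ and $E^c$. By H\"older's inequality and Proposition~\ref{prop:dec}, we have $\|\Pi g\|_{L^2(E)}\lesssim N^\eps|E|^{1/(d+2)}\|\Pi g\|_2$.
\end{proof}

To stay inside the positive orthant we need majorants with small spectrum. Let $N_1,\dots,N_d\leq N$ belong to $\{0,1,2,4,8,\dots\}$, put $M_i=\max(N_i,1)$, and define
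\begin{equation}\label{eq:box}
I=\prod_{i=1}^d[N_i,N_i+M_i),\qquad
B=\{(t,\bfx): |t|\leq N^{\eps-k},\ |x_i|\leq N^\eps/M_i\},
\end{equation}
where $B$ is viewed in $\T^{d+1}$.

\begin{lemma}\label{lem:maj}
\emph{(i)} For every measurable $E\subset\T^{d+1}$ there is a trigonometric polynomial $\phi_E$, with frequencies $|m|\leq N^k$ and $|n_i|\leq M_i/4$, such that $1_E\leq\phi_E\leq2$ and $\phi_E\lesssim N^{-10}$ outside $E+B$. It is invariant under every translation that preserves $E$.

\emph{(ii)} If $a$ is supported on $I$ and $2\leq p\leq3$, then
$|\{|F_a|>\lambda\}+B|\lessapprox\lambda^{-p}\|F_a\|_p^p$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
(i) Take a nonnegative Schwartz function of integral $1$ with Fourier support in $[-\frac14,\frac14]$. Let $\kappa$ be the periodized product of its $L^1$-normalized dilates at the scales $N^{-k},M_1^{-1},\dots,M_d^{-1}$. The mass of $\kappa$ outside $\frac12B$ is $O(N^{-10})$, so $\phi_E=2\cdot1_{E+\frac12B}*\kappa$ works.

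(ii) Tile the torus by boxes with sides $N^{-k},M_1^{-1},\dots,M_d^{-1}$. A reproducing kernel and H\"older's inequality give $|F_a|^p\lesssim|F_a|^p*\varpi$, for a weight $\varpi$ of bounded integral which changes by a bounded factor under translations of the size of a tile. Hence $\sum_{\tau}|\tau|\sup_\tau|F_a|^p\lesssim\|F_a\|_p^p$, the sum being over tiles. This bounds the total measure of the tiles that meet $\{|F_a|>\lambda\}$, and $|\tau+B|\lessapprox|\tau|$.
\end{proof}

\section{Restriction estimates for $k$-paraboloids}\label{sec:main}

In this section we reduce Theorem~\ref{thm:main} to two propositions, which are proved in Sections~\ref{sec:cosets} and~\ref{sec:unc}. We first derive the corollaries.

\begin{proof}[Proof of Corollaries~\ref{cor:sphere} and~\ref{cor:mixed}]
If $a$ is supported on a level set of $P$, then $|F_a|$ does not depend on $t$, and Corollary~\ref{cor:sphere} follows. For Corollary~\ref{cor:mixed}, apply the theorem in dimension $sd$ to $a^{\otimes s}$, noting that
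\[
\|F_{a^{\otimes s}}\|_r^r=\int_\T\|F_a(t,\cdot)\|_r^{sr}\,dt .
\]
For $k=2$ and $a=1_{[0,N]^d}$, a neighborhood of the origin shows that the mixed norm is $\gtrsim N^{d/2-d/r-2/(sr)}\|a\|_2$. This exponent is positive when $r>2+4/(sd)$.
\end{proof}

\subsection{A level set}\label{sec:setup}

We may assume that $p=2+5/(d+5)$, and by Proposition~\ref{prop:dec} that $d\geq21$. Suppose that the theorem fails. Since $[0,N]^d$ is covered by $O(\log^dN)$ boxes $I$ as in~\eqref{eq:box}, there is a $\gamma>0$ such that, for arbitrarily large $N$, some $u=F_a$ with $a$ supported on one such box satisfies
\[
\|u\|_2=1,\qquad\|u\|_p^p\geq N^{2\gamma}.
\]
Fix $\eps$ small in terms of $\gamma,d,k$. By dyadic pigeonholing there is a $\lambda\in[1,N^{d/2}]$ for which
\[
U=\{\lambda<|u|\leq2\lambda\}\quad\text{satisfies}\quad\|u\|_p^p\lesssim\lambda^p|U|\log N .
\]
Define $\mu$ and $L$ by
\[
\mu=\lambda^2|U|\leq1,\qquad\lambda^2=L^{2d+10}.
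\]
Then $\lambda^{p-2}=L^5$, so $\mu L^5\geq N^\gamma$. Proposition~\ref{prop:dec} gives $\mu\lessapprox\lambda^{-4/d}\leq L^{-4}$. Together with Lemma~\ref{lem:maj}(ii), this yields
\begin{equation}\label{eq:basic}
N^{\gamma/5}\leq L\leq N^{1/2},\qquad N^\gamma L^{-5}\leq\mu\leq L^{-3},\qquad|U+B|\lessapprox|U| .
\end{equation}
We will show that $\mu\lessapprox L^{-5}$, which contradicts~\eqref{eq:basic}. This notation stays in force until the end of Section~\ref{sec:unc}.

\subsection{Profiles}

Let $q_1<\dots<q_5$ be primes in $[L,2L]$, and let $Q$ be their product. Put $X=[d]\times[5]$. We call $X_j=[d]\times\{j\}$ the $j$-th \emph{layer}, and write $X_{13}=X_1\cup X_3$ and so on. For $Y\subset X$, let $G_Y\subset\T^d$ be the group generated by the points $\mathbf e_i/q_j$ with $(i,j)\in Y$, and write $A_Y=A_{G_Y}$. Thus
\[
G_Y\cong\prod_{(i,j)\in Y}\Z/q_j\Z,\qquad|G_Y|\asymp L^{|Y|},\qquad G_X=(Q^{-1}\Z/\Z)^d .
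\]

We will record the density of a set in the cosets of each $G_Y$. A \emph{profile} is a positive function $\delta$ on the subsets of $X$, with $\delta(\emptyset)=1$, such that:
\begin{enumerate}
\item[(P1)] $\delta(Y')\lessapprox\delta(Y)\lessapprox L^{|Y'\setminus Y|}\delta(Y')$ whenever $Y\subset Y'$;
\item[(P2)] $\delta(Y)\delta(Y')\lessapprox\delta(Y\cup Y')\delta(Y\cap Y')$ for all $Y,Y'$;
\item[(P3)] $\delta(Y)$ is unchanged when the layers that $Y$ meets are relabelled by an increasing injection into $[5]$;
\item[(P4)] $\delta(Y)\lessapprox\lambda^{-2}$ when $Y$ is a union of three layers.
\end{enumerate}
For sets $E\subset E^*$ in $\T^{d+1}$ or in $G_X$, we say that $E$ \emph{has profile $\delta$ inside} $E^*$ if
\begin{equation}\label{eq:profile}
N^{-\eps}\delta(Y)\leq A_Y1_{E^*}\leq\delta(Y)\quad\text{on $E$, for all }Y\subset X .
\end{equation}

\begin{proposition}\label{prop:profile}
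There are primes $q_1<\dots<q_5$ in $[L,2L]$, a profile $\delta$, and a set $W\subset U$ with $|W|\gtrsim|U|$ which has profile $\delta$ inside $U$.
\end{proposition}

Write $b/Q\equiv\sum_jb_j/q_j\bmod1$. Then $T_{b/Q}$ is the product over $\iota=(i,j)\in X$ of the multipliers $e(b_jn_i^k/q_j)$, which are the operators
\begin{equation}\label{eq:local}
h\mapsto\frac1{\sqrt{q_j}}\sum_{y\bmod q_j}K_\iota(y)\,h\Big(\cdot-\frac{y\mathbf e_i}{q_j}\Big),
\qquad
K_\iota(y)=\frac1{\sqrt{q_j}}\sum_{n\bmod q_j}e\Big(\frac{b_jn^k+ny}{q_j}\Big).
\end{equation}
So $T_{b/Q}$ acts separately on each coset of $G_X$, and we also regard it as an operator on $\ell^2(G_X)$. There it is a tensor product of unitary matrices, one for each $\iota\in X$.

\begin{proposition}\label{prop:unc}
Let $\delta$ be a profile. Suppose that $E,E'\subset G_X$ each have profile $\delta$ inside some subset of $G_X$. If $|\psi|\leq1_E$, $|\psi'|\leq1_{E'}$ and $Q\nmid b$, then
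\[
|\langle T_{b/Q}\psi,\psi'\rangle|\lessapprox L^{-5}\delta(X)|G_X| .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W$ from Proposition~\ref{prop:profile} and put $f=u1_W$, so that $\|f\|_2^2\asymp\mu$. Since $\Pi_Qu=u$, we have $\|f\|_2^2=\langle f,u\rangle\leq\|\Pi_Qf\|_2$. For $z\in\T^{d+1}$ define $f_z$ on $G_X$ by $f_z(g)=f(z+g)$. By~\eqref{eq:proj},
\[
\|f\|_2^4\leq\langle\Pi_Qf,f\rangle\leq\frac{\|f\|_2^2}{Q}
+\max_{Q\nmid b}\frac1{|G_X|}\int_{\T^{d+1}}\big|\langle T_{b/Q}f_{z-(b/Q,0)},f_z\rangle\big|\,dz .
\]
The integrand is $\lessapprox\lambda^2L^{-5}\delta(X)|G_X|$ by Proposition~\ref{prop:unc}. It vanishes outside $W+G_X$. On that set $A_X1_U\geq N^{-\eps}\delta(X)$, so its measure is at most $N^\eps|U|/\delta(X)$. Therefore $\mu^2\lessapprox\mu L^{-5}$, which contradicts~\eqref{eq:basic}.
\end{proof}

\section{Level sets in torsion cosets}\label{sec:cosets}

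In this section we prove Proposition~\ref{prop:profile}. The main point is (P4). The moduli involved have size $L^3$, which is much smaller than $1/\mu$, so a single projection $\Pi_q$ approximates $\Pi$ too poorly. We compensate by averaging over many moduli.

Let $\calQ$ be the set of products of three distinct primes in $[L,2L]$. Then $L^3\lessapprox|\calQ|$. By~\eqref{eq:basic},
\begin{equation}\label{eq:div}
\text{a nonzero integer of size $O(N^k)$ has $O(1)$ divisors in $\calQ$.}
\end{equation}
Write $\Gamma_q=(q^{-1}\Z/\Z)^d$ and $H_q=(q^{-1}\Z/\Z)^{d+1}$.

\begin{proposition}\label{prop:equi}
There are sets $\Omega_q\subset\T^{d+1}$, for $q\in\calQ$, such that
\[
\E_{q\in\calQ}|U\cap\Omega_q|\lesssim N^{-\eps}|U|,
\qquad A_{\Gamma_q}1_U\lessapprox\lambda^{-2}\quad\text{outside }\Omega_q .
\]
\end{proposition}

\begin{proof}
Let $R=\lceil(\mu L^3)^{-1}\rceil$. By~\eqref{eq:basic} we have $R\asymp(\mu L^3)^{-1}$ and $R\leq L^2\leq|\calQ|$. For a constant $C_0=C_0(d,k)$ to be chosen, put
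\[
\theta=N^{C_0\eps}R\,|U+B|,\qquad\Omega_q=\{A_{H_q}1_U\geq\theta\}.
\]
Outside $\Omega_q$ we have $A_{\Gamma_q}1_U\leq q\theta\lessapprox|U|/\mu=\lambda^{-2}$. It remains to prove the first assertion.

Let $f=u\phi_U$, with $\phi_U$ from Lemma~\ref{lem:maj}. By H\"older's inequality,
\[
\|f\|_2^2\lesssim\|u\|_p^2\,|U+B|^{1-2/p}+N^{-20}\lessapprox\mu .
\]
The frequencies of $f$, and of its product with any $\phi_E$, satisfy $\bfn\in[0,3N]^d$ and $|m-P(\bfn)|\lesssim N^k$. Since $|U|\leq L^{-2d-10}$, Lemma~\ref{lem:small} with $E=U+B$ gives $\|\Pi f\|_2^2\lessapprox\mu L^{-4}$. By Plancherel and~\eqref{eq:div},
\begin{equation}\label{eq:avg}
\E_{q\in\calQ}\|\Pi_qf\|_2^2\lesssim\|\Pi f\|_2^2+|\calQ|^{-1}\|f\|_2^2\lessapprox\mu L^{-3}.
\end{equation}
The constants here do not depend on $C_0$.

Fix a subset $\calR\subset\calQ$ of size $R$, and define
\[
g_q=\phi_{\Omega_q}\Pi_qf,\qquad g=\E_{q\in\calR}\,g_q .
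\]
The function $\phi_{\Omega_q}$ is $H_q$-invariant, so its frequencies lie in $q\Z^{d+1}$, and multiplication by it commutes with $\Pi_q$. Hence $g_q=\Pi_q(\phi_{\Omega_q}f)$, and
\[
\langle g_q,u\rangle=\int\phi_{\Omega_q}\phi_U|u|^2\geq\lambda^2|U\cap\Omega_q| .
\]
It follows that
\begin{equation}\label{eq:lower}
\lambda^2\,\E_{q\in\calR}|U\cap\Omega_q|\leq\langle g,u\rangle\leq\|\Pi g\|_2 .
\end{equation}
By~\eqref{eq:div}, a frequency with $m\neq P(\bfn)$ occurs in only $O(1)$ of the $g_q$. Therefore
\begin{equation}\label{eq:off}
\|g-\Pi g\|_2^2\lesssim R^{-2}\sum_{q\in\calR}\|g_q\|_2^2\lesssim R^{-1}\,\E_{q\in\calR}\|\Pi_qf\|_2^2 .
\end{equation}

On the other hand, $g$ has $L^2$ norm $O(N^{-10})$ outside $U'=\bigcup_{q\in\calR}(\Omega_q+B)$. We have $A_{H_q}1_{U+B}\geq\theta$ on $\Omega_q+B$, so $|U'|\leq R|U+B|/\theta=N^{-C_0\eps}$. Lemma~\ref{lem:small} gives
\[
\|\Pi g\|_2\lesssim N^{\eps-C_0\eps/(d+2)}\|g\|_2+N^{-10}.
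\]
When $C_0>d+2$, we may absorb the contribution of $\Pi g$ to the right side, and so replace $g$ there by $g-\Pi g$. Combine this with~\eqref{eq:lower} and~\eqref{eq:off}, and average over all choices of $\calR$. By Cauchy--Schwarz,
\[
\lambda^2\,\E_{q\in\calQ}|U\cap\Omega_q|\lesssim N^{\eps-C_0\eps/(d+2)}\big(R^{-1}\,\E_{q\in\calQ}\|\Pi_qf\|_2^2\big)^{1/2}+N^{-10}.
\]
The square root is $\lessapprox\mu$ by~\eqref{eq:avg}. For $C_0$ large enough the right side is $\lesssim N^{-\eps}\mu$, as required.
\end{proof}

The remaining properties come from pointwise forms of the monotonicity and submodularity of entropy, and from Ramsey's theorem.

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Choose $z$ uniformly in $U$, and independently choose a set of five primes uniformly from $[L,2L]$. Write $D_Y=A_Y1_U$. Let $\delta(Y)$ be the integer power of $N^{-\eps}$ with
\[
N^{-\eps}\delta(Y)<D_Y(z)\leq\delta(Y).
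\]
Since $|G_X|^{-1}\leq D_Y(z)\leq1$, there are $O(1)$ possible functions $\delta$, and $\delta(\emptyset)=1$. We show that $\delta$ is a profile with probability $\gtrsim1$.

For $Y\subset Y'$ we have $D_Y\leq|G_{Y'\setminus Y}|D_{Y'}$ everywhere. Also, averaging over $G_Y$ gives $\int_UD_{Y'}/D_Y\leq\int D_{Y'}=|U|$. For arbitrary $Y,Y'$, average first over $G_{Y\cap Y'}$ and then over $G_Y$, using $A_YD_{Y'}=D_{Y\cup Y'}$. With the convention $0/0=0$, this gives
\[
\int_U\frac{D_YD_{Y'}}{D_{Y\cup Y'}D_{Y\cap Y'}}\leq\int\frac{D_YD_{Y'}}{D_{Y\cup Y'}}=\int D_Y=|U| .
\]
By Markov's inequality, (P1) and (P2) hold with probability $1-O(N^{-\eps})$. The same is true of (P4), by Proposition~\ref{prop:equi} and a union bound over the ten triples of primes.

For (P3), fix $z$. For $r\leq4$, color each set of $r$ primes, listed in increasing order, by the function $Y\mapsto\delta(Y)$ that it defines on the subsets of $[d]\times[r]$. There are $O(1)$ colors. By Ramsey's theorem there is an $r_0=O(1)$ such that any $r_0$ primes include five whose $r$-subsets all have the same color, for each $r\leq4$. Hence (P3) holds with probability at least $\binom{r_0}{5}^{-1}$.

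For large $N$ all four properties therefore hold with probability $\gtrsim1$. By pigeonholing we can fix the five primes and the profile $\delta$ so that the corresponding set $W$ of points $z$ has $|W|\gtrsim|U|$.
\end{proof}

\section{An uncertainty principle modulo five primes}\label{sec:unc}

In this section we prove Proposition~\ref{prop:unc}. Put
\[
\rho=\lambda^{-2}=L^{-2d-10},\qquad\nu(Y)=L^{|Y|}\delta(Y),
\]
so that the desired bound is $L^{-5}\nu(X)$. By (P3), $\delta$ takes a common value $\delta_r$ on all unions of $r$ layers, and $\delta_3\lessapprox\rho$ by (P4).

\begin{lemma}\label{lem:count}
Let $E$ have profile $\delta$ inside $E^*\subset G_X$. Then every coset of $G_Y$ contains $O(\nu(Y))$ points of $E$. Moreover, for $Y\subset Y'$,
\[
\|A_{Y'}1_{E+G_Y}\|_\infty\leq N^\eps\delta(Y')/\delta(Y).
\]
\end{lemma}

\begin{proof}
The first claim is the upper bound in~\eqref{eq:profile}. The lower bound there gives $1_{E+G_Y}\leq N^\eps A_Y1_{E^*}/\delta(Y)$. Average this over a coset of $G_{Y'}$ that meets $E$. On all other cosets the left side vanishes.
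\end{proof}

\subsection{Small denominators}

Suppose that exactly $r$ of the residues $b_j$ are nonzero, where $1\leq r\leq4$, and let $Y$ be the union of the corresponding layers. By~\eqref{eq:local} and Weil's bound, $T_{b/Q}$ is convolution with a function on $G_Y$ of size $O(L^{-rd/2})$. Lemma~\ref{lem:count} gives
\[
|\langle T_{b/Q}\psi,\psi'\rangle|\lesssim L^{-rd/2}\nu(Y)\nu(X)=L^{rd/2}\delta_r\,\nu(X).
\]
For $r=3,4$ we have $L^{rd/2}\delta_r\lessapprox L^{2d}\rho=L^{-10}$. For $r=1,2$, property (P2) gives $\delta_1^2\lessapprox\delta_2$ and $\delta_2^2\lessapprox\delta_1\delta_3$, whence $\delta_r\lessapprox\rho^{r/3}$. Then $L^{rd/2}\delta_r\lessapprox L^{-r(d+20)/6}\leq L^{-5}$, since $d\geq21$.

\subsection{The full denominator}

Now let $(b,Q)=1$. The argument above would need $\rho<L^{-5d/2}$, which we do not have. We first record three consequences of the profile axioms.

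\begin{lemma}\label{lem:three}
Let $J'\subset J\subset X_{13}$, and put $Y=X_{13}\setminus J$ and $Z=X_{24}\cup Y$. Then
\begin{align}
\delta(J)&\lessapprox L^{|Y|}\delta_2,\label{eq:a}\\
\delta(Z\cup J')&\lessapprox L^{|J\setminus J'|/2}\rho,\label{eq:b}\\
\delta(Z)\,\delta(J\cup X_5)&\lessapprox L^{|Y|/2}\rho\,\delta_2.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
The bound~\eqref{eq:a} is (P1) for $J\subset X_{13}$.

For~\eqref{eq:b}, choose $j\in\{1,3\}$ so that $X_j$ contains at most half of $J\setminus J'$. Then $Z\cup J'$ contains all but at most $|J\setminus J'|/2$ elements of $X_{24}\cup X_j$. Apply both parts of (P1), and then (P4).

For~\eqref{eq:c}, write $\{1,3\}=\{j,j'\}$ with $|Y\cap X_{j'}|\leq|Y|/2$. Put $Y_j=Y\cap X_j$, $J_j=J\cap X_j$ and $V=X_{j'}\cup X_5$. The increasing bijection from $\{j,2,4\}$ to $\{1,3,5\}$ fixes $j$. So (P1) and (P3) give
\[
\delta(Z)\lessapprox\delta(X_{24}\cup Y_j)=\delta(V\cup Y_j),
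\qquad
\delta(J\cup X_5)\lessapprox L^{|Y|/2}\delta(V\cup J_j).
\]
Finally $X_j$ is the disjoint union of $Y_j$ and $J_j$, so $\delta(V\cup Y_j)\delta(V\cup J_j)\lessapprox\delta_3\delta_2$ by (P2).
\end{proof}

Factor $T_{b/Q}=T^{24}T^{13}T^5$ according to the layers in~\eqref{eq:local}. We treat the three factors in turn.

\smallskip
\emph{Step 1: the primes $q_2,q_4$.} Let $w$ be the indicator function of $E'+G_{X_{24}}$. Multiplication by $w$ commutes with the unitary operator $T^{24}$. By Cauchy--Schwarz and Lemma~\ref{lem:count},
\[
|\langle T_{b/Q}\psi,\psi'\rangle|^2\lesssim\nu(X)\,\Sigma,\qquad\text{where }\ \Sigma=\sum_{G_X}w\,|T^{13}T^5\psi|^2 .
\]
Since $L^{2d}\rho=L^{-10}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\Sigma\lessapprox L^{2d}\rho\,\nu(X).
\end{equation}

Expand the square in $\Sigma$, using the kernel of $T^{13}$. Each $\iota\in X_{13}$ contributes an average over the target coordinate $\omega_\iota$, a sum over two source coordinates $\xi_\iota,\eta_\iota$, and a factor which we split as
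\[
K_\iota(\omega_\iota-\xi_\iota)\overline{K_\iota(\omega_\iota-\eta_\iota)}=1_{\xi_\iota=\eta_\iota}+v^\iota_{\xi_\iota,\eta_\iota}(\omega_\iota).
\]
Multiplying out gives $\Sigma=\sum_{J\subset X_{13}}\Sigma_J$, where $J$ is the set of $\iota$ at which the second term is chosen.

Fix $J$, and define $Y$ and $Z$ as in Lemma~\ref{lem:three}. Write points of $G_X$ as triples in $G_Z\times G_J\times G_{X_5}$, and put $v_{\xi,\eta}(\omega)=\prod_{\iota\in J}v^\iota_{\xi_\iota,\eta_\iota}(\omega_\iota)$. In $\Sigma_J$ the target coordinates in $Y$ occur only in $w$, so averaging over them replaces $w$ by $A_Yw=A_Zw$. For $\omega\in G_J$, let $w_\omega$ denote multiplication by $\sigma\mapsto A_Zw(0,\omega,\sigma)$ on $\ell^2(G_{X_5})$. Then
\begin{equation}\label{eq:SJ}
\Sigma_J=\E_{\omega\in G_J}\sum_{\sigma,\sigma'\in G_{X_5}}\Phi_\omega(\sigma',\sigma)\,\Xi_\omega(\sigma,\sigma'),
\end{equation}
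where $\Phi_\omega$ is the matrix of $(T^5)^*w_\omega T^5$, and
\[
\Xi_\omega(\sigma,\sigma')=\sum_{\zeta\in G_Z}\sum_{\xi,\eta\in G_J}v_{\xi,\eta}(\omega)\,\psi(\zeta,\xi,\sigma)\overline{\psi(\zeta,\eta,\sigma')} .
\]

\smallskip
\emph{Step 2: the prime $q_5$.} The Hilbert--Schmidt norm is unitarily invariant. Applying Lemma~\ref{lem:count} to $E'$, with $X_{24}\subset Z$ and with $X_{24}\subset X$, we obtain
\begin{equation}\label{eq:Phi}
\E_\omega\|\Phi_\omega\|_\HS^2=|G_{X_5}|\,\E(A_Zw)^2\leq|G_{X_5}|\,\|A_Zw\|_\infty\,\E w\lessapprox L^d\,\frac{\delta(Z)\delta(X)}{\delta_2^2}.
\end{equation}

\smallskip
\emph{Step 3: the primes $q_1,q_3$.} Expanding the square gives
\[
\E_\omega\|\Xi_\omega\|_\HS^2\leq\sum\big|\E_\omega\,v_{\xi,\eta}(\omega)\overline{v_{\xi',\eta'}(\omega)}\big|,
\]
where the sum is over quadruples of points of $E$ of the form
\[
(\zeta,\xi,\sigma),\qquad(\zeta,\eta,\sigma'),\qquad(\zeta',\xi',\sigma),\qquad(\zeta',\eta',\sigma').
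\]
Sort the quadruples by the set $J'=\{\iota\in J:\xi'_\iota\notin\{\xi_\iota,\eta_\iota\}\}$. The average over $\omega$ factors over $\iota\in J$, so it is $O(L^{-|J'|/2})$ by Proposition~\ref{prop:weyl}.

For fixed $J'$ we count the four points in order, using Lemma~\ref{lem:count}. There are $O(\nu(X))$ choices for the first. The second lies in a given coset of $G_{J\cup X_5}$. The third lies in one of $O(1)$ cosets of $G_{Z\cup J'}$, and the fourth in a given coset of $G_J$. Hence
\begin{equation}\label{eq:Xi}
\E_\omega\|\Xi_\omega\|_\HS^2\lesssim\max_{J'\subset J}L^{-|J'|/2}\,\nu(X)\,\nu(J\cup X_5)\,\nu(Z\cup J')\,\nu(J).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Apply Cauchy--Schwarz to~\eqref{eq:SJ}, and insert~\eqref{eq:Phi} and~\eqref{eq:Xi}. Since $\delta(X)=L^{-5d}\nu(X)$ and $|Z|=4d-|J|$, we get
\[
\frac{|\Sigma_J|^2}{\nu(X)^2}\lessapprox\max_{J'\subset J}L^{d+|J|+|J'|/2}\cdot\frac{\delta(J)}{\delta_2}\cdot\delta(Z\cup J')\cdot\frac{\delta(Z)\delta(J\cup X_5)}{\delta_2}.
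\]
By Lemma~\ref{lem:three} the right side is
\[
\lessapprox L^{d+\frac32(|J|+|Y|)}\rho^2=L^{4d}\rho^2,
\]
because $|J|+|Y|=2d$. Summing over $J$ gives~\eqref{eq:goal}. This proves Proposition~\ref{prop:unc}, and with it Theorem~\ref{thm:main}. \qed

\appendix

\section{Bounds on complete Weyl sums}\label{app:weyl}

Let $k\geq3$, let $q>2k-1$ be prime, and let $q\nmid b$. For $y,\xi,\eta,\omega\in\mathbb F_q$ put
\[
K(y)=\frac1{\sqrt q}\sum_{n\bmod q}e\Big(\frac{bn^k+ny}{q}\Big),\qquad
v_{\xi,\eta}(\omega)=K(\omega-\xi)\overline{K(\omega-\eta)}-1_{\xi=\eta}.
\]
Weil's bound gives $|K|\leq k-1$, so $v_{\xi,\eta}=O_k(1)$. The following estimate is an instance of the general method of~\cite{FKM}.

\begin{proposition}\label{prop:weyl}
If $\xi'\notin\{\xi,\eta\}$, then for every $\eta'$,
\[
\big|\E_{\omega\in\mathbb F_q}v_{\xi,\eta}(\omega)\overline{v_{\xi',\eta'}(\omega)}\big|\lesssim_kq^{-1/2}.
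\]
\end{proposition}

\begin{proof}
Write $\calL_h$ for the Artin--Schreier sheaf of a polynomial $h$, and let $\calF_\xi$ be the normalized Fourier transform of $\calL_{bn^k-\xi n}$. Its trace function is $-K(\,\cdot-\xi)$. It is lisse on $\mathbb A^1$, pure of weight $0$, of rank $k-1$ and of Swan conductor $k$ at infinity. Its geometric monodromy group is $\mathrm{SL}_{k-1}$ for even $k$ and $\mathrm{Sp}_{k-1}$ for odd $k$. These facts are~\cite[Theorems~17 and~19]{K87}; see also~\cite[Section~2]{HR}.

Let $\xi\neq\xi'$. We claim that there is no geometric isomorphism from $\calF_\xi$ or $\calF_\xi^\vee$ to $\calF_{\xi'}\otimes\calL$ with $\calL$ lisse of rank one. Taking determinants would show that $\calL^{\otimes(k-1)}$ is trivial. Then $\calL$ is trivial, because $\mathbb A^1_{\overline{\mathbb F}_q}$ has no nontrivial cyclic \'etale cover of degree prime to $q$. Now $\calF_\xi^\vee$ is the Fourier transform of $\calL_{-b(-n)^k-\xi n}$. In either case, Fourier inversion would make $\calL_{cn^k+(\xi'-\xi)n}$ geometrically trivial for some $c$. This is impossible, since the polynomial is nonconstant of degree less than $q$.

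By the Goursat--Kolchin--Ribet criterion (\cite[Proposition~1.8.2]{K90}, or~\cite[Section~2]{FKM}), the geometric monodromy group of a direct sum of distinct $\calF_\xi$ is therefore the product of the individual groups.

The function $v_{\xi,\eta}$ is the trace function of a sheaf $\calV_{\xi,\eta}$ of weight $0$. This is $\calF_\xi\otimes\calF_\eta^\vee$ if $\xi\neq\eta$, and the trace-zero part of $\mathrm{End}(\calF_\xi)$ if $\xi=\eta$. The factor of the monodromy group indexed by $\xi'$ acts trivially on $\calV_{\xi,\eta}$. It has no nonzero invariants or coinvariants in $\calV_{\xi',\eta'}$, since its standard representation is irreducible and nontrivial. Hence $H^2_c$ of $\calV_{\xi,\eta}\otimes\calV_{\xi',\eta'}^\vee$ vanishes. The rank and Swan conductor of this sheaf are $O_k(1)$, so $\dim H^1_c=O_k(1)$. The trace formula and Deligne's theorem~\cite{Del} give the bound.
\end{proof}

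\section{The decoupling range}\label{app:dec}

We derive Proposition~\ref{prop:dec} by a standard iteration; for even $k$ see also~\cite{GLZZ}. Let $p=2+4/d$. The theorem of Bourgain and Demeter~\cite{BD}, together with an affine change of variables and Fubini's theorem, gives the following statement. Suppose that the frequencies $(m,\xi)$ of a periodic function have $\xi$ in a cube of side $\ell$, and satisfy
\[
m=\sum_{i\in D}c_i\xi_i^2+\Lambda(\xi)+O(\ell^2/H^2),
\]
where $D\subset[d]$, $c_i\asymp1$ and $\Lambda$ is affine. Then cutting the range of each $\xi_i$, $i\in D$, into intervals of length $\ell/H$ has $\ell^2L^p$ decoupling constant $O_\eps(H^\eps)$.

We may assume that $a$ is supported on a box $I$ as in~\eqref{eq:box}, and we discard the coordinates with $N_i=0$. Put $\ell_i=N_i^{k/2}$ and $\xi_i=N_i^{k/2-1}n_i\in[\ell_i,2\ell_i)$. Then $n_i^k=h_i(\xi_i)$, where $h_i(\xi)=\ell_i^2(\xi/\ell_i)^k$ satisfies $h_i''\asymp1$ and $h_i'''\lesssim1/\ell_i$.

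Let $H=N^\eps$, and suppose that $\xi$ is confined to a box with sides at most $\ell$. If $\ell_i\geq H^2\ell$, then $h_i$ is within $O(\ell^2/H^2)$ of its quadratic Taylor polynomial there. If $\ell_i\leq\ell/H$, then $h_i=O(\ell^2/H^2)$, and $\xi_i$ already lies in an interval of length $\ell/H$. So when every $i$ is of one of these two kinds, we can pass to boxes with sides at most $\ell/H$ at a cost of $O_\eps(H^\eps)$.

Start from $\ell=N^{k/2}$, and divide $\ell$ by $H$ until $\ell<1$, when each box holds at most one frequency. This takes $O(1/\eps)$ steps. Each $i$ fails to be of either kind in at most three steps, and at those steps Cauchy--Schwarz costs $O(H^{d/2})$. The total cost is $O_\eps(N^{O(\eps)})$, as required. \qed

\begin{thebibliography}{99}

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

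\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BDFKK} J.~Bourgain, S.~Dilworth, K.~Ford, S.~Konyagin and D.~Kutzarova, \emph{Explicit constructions of RIP matrices and related problems}, Duke Math. J. \textbf{159} (2011), 145--185.

\bibitem{Del} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{DFGGL} Y.~Deng, C.~Fan, S.~Guo, Z.~Guo and Y.~Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{FKM} \'E.~Fouvry, E.~Kowalski and Ph.~Michel, \emph{A study in sums of products}, Phil. Trans. R. Soc. A \textbf{373} (2015); arXiv:1405.2293.

\bibitem{GLZZ} C.~Gao, Z.~Li, T.~Zhao and J.~Zheng, \emph{Decoupling for finite type phases in higher dimensions}, arXiv:2202.11326.

\bibitem{HR} C.~D.~Haessig and A.~Rojas-Le\'on, \emph{$L$-functions of symmetric powers of the generalized Airy family of exponential sums}, arXiv:1008.0408.

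\bibitem{HH} K.~Henriot and K.~Hughes, \emph{Restriction estimates of $\eps$-removal type for $k$-th powers and paraboloids}, Math. Ann. \textbf{372} (2018), 963--998.

\bibitem{HW} K.~Hughes and T.~D.~Wooley, \emph{Discrete restriction for $(x,x^3)$ and related topics}, Int. Math. Res. Not. IMRN (2022).

\bibitem{Kar} A.~A.~Karatsuba, \emph{The distribution of values of Dirichlet characters on additive sequences}, Soviet Math. Dokl. \textbf{44} (1992), 145--148.

\bibitem{K87} N.~M.~Katz, \emph{On the monodromy groups attached to certain families of exponential sums}, Duke Math. J. \textbf{54} (1987), 41--56.

\bibitem{K90} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

\bibitem{LW} X.~Lai and H.~Wu, \emph{An improved estimate for discrete $L^8$ restriction on the cubic curve}, arXiv:2611.32210.

\bibitem{Lewko} M.~Lewko, \emph{The $\Lambda(4)$ constant of the squares}, arXiv:2612.14190.

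\bibitem{WY} Z.~Wan and K.~Yang, \emph{Lossless subcritical decoupling for positively curved hypersurfaces}, arXiv:2612.48329.

\bibitem{Wei} L.~Wei, \emph{Sharp endpoint Strichartz estimates on the torus from a single subcritical estimate}, arXiv:2612.43362.

\end{thebibliography}

\end{document}
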